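# Balancedness of Tree-to-word Transducers by Interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löbel, Luttenberger and Seidl proved that one can decide in polynomial time whether all outputs of a 2-copy tree-to-word transducer are Dyck words. We give a short proof of this theorem. Brackets act on the rationals by affine maps, so that a mismatch shows up as a non-integer. One linear interpolation identity then reduces the problem to polynomially many compressed test words. We also recover the polynomial-time algorithms for well-formedness and for the longest common reduced suffix of a context-free language. The only results used without proof are two standard facts about straight-line programs.

## 1 Introduction

A program that prints XML or source code often treats its output as a flat string, so nothing guarantees that the brackets in it match. The *balancedness* problem asks whether they match in every possible output. For context-free languages with one pair of brackets, Knuth [7] proved decidability, and Minamide and Tozawa [14] gave a polynomial-time algorithm. Maneth and Seidl [13] treated MSO definable transductions in the same setting. For context-free languages with several pairs of brackets, decidability is due to Berstel and Boasson [2] and the polynomial bound to Tozawa and Minamide [17].

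Löbel, Luttenberger and Seidl [8] extended the polynomial bound to *2-copy tree-to-word transducers* (2-TWs), which concatenate two linear transductions of the same input tree. They reduce balancedness to two problems.

The first is whether a context-free language is *well-formed*, that is, consists of prefixes of balanced words. They solve it by a fixed-point iteration on longest common suffixes and their maximal extensions. Its convergence rests on a long case analysis of conjugate and periodic words.

The second is equivalence of linear transducers over the free group, for which they use a companion paper [9]. That paper follows Boiret and Palenta [3] in normalizing the order of subtrees by periodicity arguments, and then applies Plandowski's test sets [15].

We keep the reduction of [8], but solve both resulting problems with one identity (Lemma 7). For each nonterminal we fix two sample trees and predict the numerical value of any other tree from them by linear interpolation. Putting the trees into a context only multiplies the error of this prediction by a power of the base. Consequently, one context per nonterminal suffices to test well-formedness, and two suffice to test equivalence. Samples and contexts are found by the Bellman–Ford algorithm. The proof needs no calculus of suffixes, no convergence bound for such a calculus, no combinatorics of periodic words, and no result of [8] or [9].

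Several ingredients have predecessors. Seidl, Maneth and Kemper [16] read outputs as numerals and use affine closures, obtaining a randomized equivalence test for linear transducers. Integer-valuedness of rational weighted automata is studied in [4]. Our numbers can have exponentially many digits, but they occur only in the correctness proof, and the algorithm is deterministic. Compressed test words go back to [15]. The three trees in our identity are a linear counterpart of the three-word representatives of Luttenberger, Palenta and Seidl [12] and of [8], whose convergence proof also singles out a shortest and a second-shortest reduced word.

Section 2 collects notation and routine algorithms. Section 3 reduces the main theorem to well-formedness and equivalence, which are decided in Sections 4 and 5.

## 2 Preliminaries

**Brackets and their values.** We identify the opening brackets with the digits $A=\{1,\dots,m-1\}$, where $m\ge 2$. Let $\overline A=\{\overline a\mid a\in A\}$ be the closing brackets and $B=A\cup\overline A$. For $\alpha\in B^*$, the word $\overline\alpha$ is obtained by reversing $\alpha$ and exchanging each bracket with its partner.

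Deleting factors $a\overline a$ with $a\in A$ as long as possible yields a unique word $\rho(\alpha)$, the *reduct*. We call $\alpha$ *balanced* if $\rho(\alpha)=\varepsilon$, and *well-formed* if $\rho(\alpha)\in A^*$. The well-formed words are exactly the prefixes of balanced words. A language has one of these properties if all its words do. The *height* $h(\alpha)$ is the number of opening brackets minus the number of closing brackets.

Let brackets act on $\mathbb Q$ by
$$a\colon x\mapsto mx+a,\qquad \overline a\colon x\mapsto (x-a)/m .$$
A word $\alpha$, read from left to right, then acts as $x\mapsto m^{h(\alpha)}x+\langle\alpha\rangle$. We call $\langle\alpha\rangle$ its *value*. Clearly $\langle\alpha\rangle=\langle\rho(\alpha)\rangle$, and the denominator of $\langle\alpha\rangle$ divides a power of $m$. Each letter multiplies $|x|+1$ by at most $m$, so $|\langle\alpha\rangle|<m^{|\alpha|}$. Composing the maps gives
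$$\langle\lambda\alpha\mu\rangle=m^{h(\mu)}\bigl(\langle\alpha\rangle+m^{h(\alpha)}\langle\lambda\rangle\bigr)+\langle\mu\rangle. \tag{1}$$

**Lemma 1.**

(a) *A prefix-closed language is well-formed iff all its words have integer values.*

(b) *The word $\alpha\overline\beta$ is balanced iff $\alpha$ and $\beta$ are well-formed and $\langle\alpha\rangle=\langle\beta\rangle$.*

*Proof.* A word over $A$ is a base-$m$ numeral without the digit $0$. Its value is therefore an integer, and it determines the word.

(a) It follows that well-formed words have integer values. If the language is not well-formed, a shortest offending word has the form $\alpha\overline a$, where $\alpha$ is well-formed and $\rho(\alpha)$ does not end in $a$. Then $\langle\alpha\rangle\not\equiv a \pmod m$, so $\langle\alpha\overline a\rangle\notin\mathbb Z$.

(b) If $\alpha\overline\beta$ is balanced, so is $\beta\overline\alpha$, and hence $\alpha$ and $\beta$ are well-formed. For well-formed $\alpha$ and $\beta$, the word $\alpha\overline\beta$ is balanced iff $\rho(\alpha)=\rho(\beta)$, that is, iff the values agree. ∎

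**Compressed words.** A *straight-line program* (SLP) is an acyclic context-free grammar with one rule per nonterminal. It defines one word, whose length and height are easily computed in binary. We use two facts, both surveyed in [11].

- Equality of the words defined by two SLPs is decidable in polynomial time [15].
- Suppose a rule may also take the prefix or suffix of a given length, written in binary, of an earlier word. Such a *composition system* [5] can be converted into an SLP in polynomial time [6].

The following consequence is standard (compare [10, 17]).

**Lemma 2.** *Given an SLP for $\alpha\in B^*$, one can decide in polynomial time whether $\alpha$ is well-formed and, if so, compute an SLP for $\rho(\alpha)$. In particular, one can decide whether $\alpha$ is balanced.*

*Proof.* Assume that the SLP is binary and has no unreachable nonterminals. Working bottom-up, we represent each reduct as $\overline uv$ with $u,v\in A^*$. Consider a product $\overline uv\,\overline xy$. If $v=zx$, its reduct is $\overline u\,zy$. If $x=zv$, its reduct is $\overline{zu}\,y$. Otherwise cancellation produces a factor $a\overline b$ with $a\ne b$. This factor survives in $\rho(\alpha)$, so we reject.

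Each product costs one equality test and adds a constant number of rules to a single composition system. At the end we check that $u=\varepsilon$. ∎

**Tree-to-word transducers.** A 2-TW has a ranked input alphabet, finitely many states, and one rule
$$q(\sigma(x_1,\dots,x_k))\to \gamma_0\,q_1(x_{i_1})\,\gamma_1\cdots q_n(x_{i_n})\,\gamma_n$$
for each state $q$ and input symbol $\sigma$. Here $\gamma_j\in B^*$, and $i_1,\dots,i_n$ are distinct. The axiom is $\gamma_0$ or $\gamma_0\,q_1(x)\,\gamma_1\,q_2(x)\,\gamma_2$. The output on an input tree is obtained by substituting the tree for $x$ and applying the rules. The transducer is *balanced* if all its outputs are. Both alphabets are part of the input, and ranks are not bounded.

**Pair grammars.** To describe two outputs at once, we use syntax-directed translation schemes [1], called *pair grammars* here. A rule $p\colon X\to(\alpha,\beta)$ has $k\ge0$ children, labelled by nonterminals $X_1,\dots,X_k$. Each of $\alpha$ and $\beta$ consists of brackets and exactly one occurrence of each child. The two orders of the children may differ.

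An *$X$-tree* has the form $t=p(t_1,\dots,t_k)$, where each $t_i$ is an $X_i$-tree. Its outputs $f(t)$ and $g(t)$ arise by substituting the $f(t_i)$ into $\alpha$ and the $g(t_i)$ into $\beta$. We abbreviate
$$\varphi(t)=\langle f(t)\rangle,\qquad \psi(t)=\langle g(t)\rangle,\qquad h(t)=h(f(t)).$$
Trees for the axiom $S$ are *complete*. Their $f$-outputs and their $g$-outputs form the two *output languages*, both context-free. A context-free grammar is the special case in which $\alpha=\beta$ in every rule. We always delete nonterminals that occur in no complete tree, and disregard the trivial case that none remain.

An *$X$-context* $C$ is a complete tree in which one $X$-subtree has been replaced by a hole $\square$. Filling the hole with $t$ gives $C[t]$. The outputs of $C$ have the form $f(C)=\lambda\square\mu$ and $g(C)=\lambda'\square\mu'$, and we put
$$r_f(C)=h(\mu),\qquad r_g(C)=h(\mu').$$
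To *compute* a tree or context means to compute SLPs for its outputs. These immediately give SLPs for the outputs of $C[t]$ and $p(t_1,\dots,t_k)$.

If the rules carry integer weights, the weight of a tree is the sum of the weights at its nodes. Both $h(f(t))$ and $h(f(t))-h(g(t))$ are weights of this kind. The next lemma is the Bellman–Ford algorithm. All integers in it are written in binary.

**Lemma 3.** *Given a weighted pair grammar, a nonterminal $X$ and an integer $K$, one can do the following in polynomial time.*

(a) *Decide whether the weights of $X$-trees have a minimum, and compute an $X$-tree of minimum weight if they do, or of weight less than $K$ if they do not.*

(b) *Compute two $X$-trees whose weights differ unless all $X$-trees have the same weight.*

*The same holds for $X$-contexts with weight $r_f$ or $r_f-r_g$.*

*Proof.* (a) Consider the $n$ nonterminals reachable from $X$. In round $i=1,\dots,n+1$, apply every rule to the trees stored after round $i-1$. Keep a lightest tree for each nonterminal, replacing a stored tree only by a strictly lighter one. After round $i$, the stored trees are lightest among those of depth at most $i$. If round $n+1$ changes nothing, no later round would, so they have minimum weight.

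Otherwise, note that a tree newly stored in round $i>1$ has a child newly stored in round $i-1$. We thus find $n+1$ nested trees, stored in rounds $n+1,\dots,1$. Two of them belong to the same nonterminal $Y$, and the outer one is strictly lighter. The piece between them has negative weight and can be repeated, so there is no minimum. Take an $X$-tree of depth at most $2n$ containing $Y$, and insert $2^j$ copies of the piece there.

With equal subtrees shared, the piece and this $X$-tree have polynomial size, so their weights have polynomially many bits. A polynomially large $j$ therefore brings the weight below $K$, and repeated squaring gives the SLPs.

(b) Compute any $X$-tree, say of weight $w$. Apply (a) with $K=w$, and again with negated weights and $K=-w$. This finds a tree of another weight if there is one.

Finally, the $X$-contexts are themselves the trees of a pair grammar of polynomial size, with an additional rule that outputs $(\square,\square)$. Its nonterminals record whether a node lies on the path to the hole and, if not, on which side of the hole it appears in each output. Every rule then determines which of its brackets lie to the right of the hole. Hence $r_f$ and $r_f-r_g$ are sums of rule weights. ∎

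## 3 Balancedness of 2-TWs

We first express the reduction of [8] in terms of pair grammars.

**Proposition 4.** *From a 2-TW $M$ one can construct in polynomial time a pair grammar such that $M$ is balanced iff*

1. *both output languages are well-formed, and*
2. *$\varphi(t)=\psi(t)$ for every complete tree $t$.*

*Proof.* Add a state that visits all children and outputs $\varepsilon$. By appending calls to it, we may assume that every rule uses each of its variables exactly once, and that the axiom is $\gamma_0\,q_1(x)\,\gamma_1\,q_2(x)\,\gamma_2$.

The nonterminals are $S$ and the pairs of states. A pair $(q,q')$ has one rule for each input symbol $\sigma$. Its $i$th child is the pair of states that $q$ and $q'$ call on $x_i$. Its first component is the right-hand side for $q$ and $\sigma$. Its second component is the right-hand side for $q'$ and $\sigma$, reversed and with each bracket replaced by its partner. In both components, the call on $x_i$ is replaced by the $i$th child. Add the rule $S\to(\gamma_0Y\gamma_1,\ \overline{\gamma_2}\,Y)$ with $Y=(q_1,q_2)$.

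Complete trees $t$ correspond to input trees, and by induction the corresponding output of $M$ is $f(t)\overline{g(t)}$. Now apply Lemma 1(b). ∎

Theorem 9 below decides the first condition in polynomial time. When it holds, Theorem 12 decides the second. Together they give the main theorem of [8].

**Theorem 5.** *Whether a given 2-TW is balanced can be decided in deterministic polynomial time.*

The same proof applies when the inputs are restricted by a tree automaton: add its states to the nonterminals in Proposition 4.

## 4 Deciding well-formedness of a context-free language

We first prove two lemmas for arbitrary pair grammars, since Section 5 uses them as well. We then apply them to the prefix closure of the given language.

**Samples and interpolation.** Suppose that, for every $X$, the heights of $X$-trees have a minimum. Use Lemma 3 to fix an $X$-tree $s_X$ of minimum height and an $X$-tree $s'_X$ of larger height. If all heights are equal, put $s'_X=s_X$. These are the *samples* of $X$. A tree $p(z_1,\dots,z_k)$, with $k\ge0$, is *elementary* if every $z_i$ is a sample.

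**Lemma 6.** *Let some complete trees be called good, including $s_S$ and $s'_S$. Suppose that for every $X$, every $X$-context $C$ and every elementary $X$-tree $t$,*
$$C[s_X]\text{ and }C[s'_X]\text{ are good}\quad\Longrightarrow\quad C[t]\text{ is good}. \tag{2}$$
*Then all complete trees are good.*

*Proof.* We prove (2) for all trees $t=p(t_1,\dots,t_k)$ by induction on $t$, simultaneously for all contexts. Let $C[s_X]$ and $C[s'_X]$ be good. By assumption, $C[p(z_1,\dots,z_k)]$ is good for all choices of samples $z_i$.

Apply the induction hypothesis for $t_1$ to the contexts $C[p(\square,z_2,\dots,z_k)]$. It shows that $C[p(t_1,z_2,\dots,z_k)]$ is good for all samples $z_2,\dots,z_k$. Continuing with $t_2,\dots,t_k$, we find that $C[t]$ is good. Finally, take $X=S$ and $C=\square$. ∎

For an $X$-tree $t$, write $s=s_X$ and $s'=s'_X$, and put
$$J=m^{h(t)-h(s)}-1,\qquad D=\begin{cases}m^{h(s')-h(s)}-1&\text{if }s'\ne s,\\ 1&\text{if }s'=s.\end{cases}$$
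Both numbers are integers because $h(s)$ is minimal. Moreover, $D$ is positive and coprime to $m$. For a function $F$ from $X$-trees to $\mathbb Q$, define
$$\Delta_tF=D\,\bigl(F(t)-F(s)\bigr)-J\,\bigl(F(s')-F(s)\bigr).$$
Up to the factor $D$, this is the error made when $F(t)$ is interpolated from the samples as an affine function of $m^{h(t)}$.

**Lemma 7.** *For every $X$-tree $t$ and every $X$-context $C$,*
$$\Delta_t\,\varphi(C[\cdot])=m^{r_f(C)}\,\Delta_t\varphi .$$
*If $h(f(z))-h(g(z))$ is the same for all $X$-trees $z$, then also $\Delta_t\,\psi(C[\cdot])=m^{r_g(C)}\,\Delta_t\psi$.*

*Proof.* By (1), there are constants $c,c'$ such that, for all $X$-trees $z$,
$$\varphi(C[z])=m^{r_f(C)}\varphi(z)+c\,m^{h(z)}+c'.$$
The operator $\Delta_t$ is linear and vanishes on constants. It also vanishes on $z\mapsto m^{h(z)}$: this function is constant if $s'=s$, and otherwise the result is $m^{h(s)}(DJ-JD)=0$. This proves the first claim. Under the additional assumption, $m^{h(g(z))}$ is a constant multiple of $m^{h(z)}$, so the same argument applies to $\psi$. ∎

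**Example 8** (adapted from [8]). Consider $S\to aS\overline b\mid b^n$ with $a\ne b$ and $n\ge1$. All words have height $n$, so $D=1$ and $J=0$. Take the sample with output $b^n$. The elementary tree $t$ with output $ab^n\overline b$ has error $\Delta_t\varphi=(a-b)m^{n-1}$. The context $a^k\square\overline b^{\,k}$ divides this error by $m^k$, which gives a non-integer exactly when $k\ge n$. If $b^n$ is given by an SLP, an exponentially deep context may thus be needed. Lemma 3(a) supplies such contexts in compressed form.

**Testing one context per nonterminal.** By Lemma 7, the context most likely to expose a non-integer is one with the least $r_f$. If there is no least value, a sufficiently negative one will do.

**Theorem 9.** *Whether a given context-free grammar generates a well-formed language can be decided in polynomial time.*

*Proof.* A language is well-formed iff its prefix closure is. To generate the prefix closure, bring the rules into the forms $X\to YZ$ and $X\to b$ with $b\in B\cup\{\varepsilon\}$. Add the rules $X'\to Y'\mid YZ'$ and $X'\to b\mid\varepsilon$, respectively, and take $S'$ as the axiom. We may therefore assume that the language is prefix-closed and that every rule has at most two children. Each rule then gives at most four elementary trees.

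The algorithm has three steps.

1. If the heights of $X$-trees have no minimum for some $X$, reject. Otherwise compute the samples and the elementary trees. Let $\ell$ be the largest length of their outputs.
2. For each $X$, compute an $X$-context $C_X$ such that $r_f(C_X)$ is minimal or less than $-(3\ell+2)$.
3. Accept iff the following trees have well-formed outputs: the samples of $S$, and all $C_X[t]$ where $t$ is a sample of $X$ or an elementary $X$-tree.

By Lemmas 2 and 3, this takes polynomial time. Rejection is correct: in step 1 the language contains a word of negative height, and step 3 tests only words of the language.

Suppose the algorithm accepts. Call a complete tree *good* if its value under $\varphi$ is an integer. All tested trees are good. By Lemma 1(a) and Lemma 6, it remains to verify (2).

Let $t$ be an elementary $X$-tree and put $\delta=\Delta_t\varphi$. The trees $C_X[t]$, $C_X[s_X]$ and $C_X[s'_X]$ are good, so Lemma 7 gives $m^{r_f(C_X)}\delta\in\mathbb Z$. We claim that
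$$m^{r_f(C)}\delta\in\mathbb Z\quad\text{for every $X$-context }C. \tag{3}$$
This is immediate if $r_f(C_X)$ is minimal. Otherwise $\delta$ is an integer multiple of $m^{3\ell+2}$. But $0\le D,J\le m^{2\ell}$, and the three values occurring in $\delta$ have absolute value less than $m^\ell$. Hence $|\delta|<4m^{3\ell}\le m^{3\ell+2}$, so $\delta=0$ and (3) holds again.

Now let $C[s_X]$ and $C[s'_X]$ be good. By (3) and Lemma 7, $D\,\varphi(C[t])$ is an integer. The denominator of $\varphi(C[t])$ thus divides both $D$ and a power of $m$. These are coprime, so $C[t]$ is good. ∎

The result of [8] on reduced suffixes now follows by binary search.

**Corollary 10.** *Given a context-free grammar for a nonempty well-formed language $L$, an SLP for the longest common suffix of $\rho(L)$ can be computed in polynomial time.*

*Proof.* A word $v\in A^*$ is a common suffix of $\rho(L)$ iff $L\overline v$ is well-formed. Compute an SLP for some $\alpha\in L$, and then one for $\rho(\alpha)$ by Lemma 2. Using Theorem 9, perform a binary search over the lengths of the suffixes $v$ of $\rho(\alpha)$. ∎

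## 5 Deciding equivalence of well-formed outputs

Consider a pair grammar whose output languages are both well-formed. Heights are then bounded below for every nonterminal, so samples exist. In this section, a complete tree $t$ is *good* if $\varphi(t)=\psi(t)$. For a computed tree, this can be tested by Lemmas 1(b) and 2.

A good tree satisfies $h(f(t))=h(g(t))$. Using Lemma 3(b), we check that this equation holds for all complete trees, and reject otherwise. From now on we assume it. Inserting all $X$-trees $z$ into one fixed context shows that $h(f(z))-h(g(z))$ depends only on $X$. Thus both identities of Lemma 7 apply.

A rule $p$ with children $X_1,\dots,X_k$ can have $2^k$ elementary trees, but few of them need testing. For $I\subseteq\{1,\dots,k\}$, let $p_I$ be the elementary tree whose $i$th child is $s'_{X_i}$ if $i\in I$, and $s_{X_i}$ otherwise.

**Lemma 11.** *Let $p$ be a rule for $X$ and let $C$ be an $X$-context. If $C[p_I]$ is good whenever $|I|\le2$, then it is good for all $I$.*

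*Proof.* Identify words with their maps in the group of affine bijections of $\mathbb Q$, multiplied from left to right. Let $P_I$ and $Q_I$ be the maps of $f(C[p_I])$ and $g(C[p_I])$. Since the heights agree, $C[p_I]$ is good iff $P_I=Q_I$. Put
$$\xi_i=P_{\{i\}}P_\emptyset^{-1}=Q_{\{i\}}Q_\emptyset^{-1}.$$
If $\lambda$ is the part of $f(C[p_\emptyset])$ preceding child $i$, then
$$\xi_i=\lambda\, f(s'_{X_i})\,f(s_{X_i})^{-1}\lambda^{-1}.$$
Left multiplication by $\xi_i$ therefore switches child $i$ to its second sample, provided that no child to its left has been switched. Switching from right to left gives $P_I=(\prod_{i\in I}\xi_i)P_\emptyset$, with the factors ordered as the children are in $f$. Likewise $Q_I=(\prod_{i\in I}\xi_i)Q_\emptyset$, with the factors ordered as in $g$.

We have $P_\emptyset=Q_\emptyset$, and the case $I=\{i,j\}$ shows that $\xi_i$ and $\xi_j$ commute whenever the two orders disagree on $i$ and $j$. One order can be sorted into the other by adjacent swaps of such pairs. Hence $P_I=Q_I$. ∎

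**Theorem 12.** *Given a pair grammar with well-formed output languages, one can decide in polynomial time whether $\varphi(t)=\psi(t)$ for all complete trees $t$.*

*Proof.* Call $o(C)=r_f(C)-r_g(C)$ the *offset* of a context. By Lemma 3(b), compute for each $X$ two contexts $C_X$ and $C'_X$ whose offsets differ unless all $X$-contexts have the same offset. Accept iff the following trees are good:

- the samples of $S$;
- all $C_X[t]$ and $C'_X[t]$, where $t$ is a sample of $X$ or an elementary $X$-tree $p_I$ with $|I|\le2$.

These are polynomially many tests, and rejection is clearly correct.

Suppose all tests succeed. By Lemma 6, it suffices to verify (2), so let $t$ be an elementary $X$-tree. For every context $C$ such that $C[s_X]$ and $C[s'_X]$ are good, subtracting the identities of Lemma 7 gives
$$D\,\bigl(\varphi(C[t])-\psi(C[t])\bigr)=m^{r_g(C)}\bigl(m^{o(C)}\Delta_t\varphi-\Delta_t\psi\bigr). \tag{4}$$
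By Lemma 11, both $C_X[t]$ and $C'_X[t]$ are good. Hence
$$m^{o}\,\Delta_t\varphi=\Delta_t\psi\qquad\text{for }o=o(C_X)\text{ and }o=o(C'_X).$$
If these offsets coincide, every $X$-context has this offset. If they differ, the two equations force $\Delta_t\varphi=\Delta_t\psi=0$. In either case, the right-hand side of (4) vanishes for every $X$-context $C$. Since $D\ne0$, this proves (2). ∎

This completes the proof of Theorem 5.

## 6 Conclusion

Once brackets are read as affine maps, well-formedness says that certain numbers are integers, and equivalence says that certain numbers are zero. A context only rescales the interpolation error, so both properties can be tested in at most two contexts per nonterminal. The choice of tests depends only on lengths and heights, and the types of the brackets are inspected only in Lemma 2.

The restriction to two copies enters through Proposition 4. The argument does not settle the questions raised in [8] about three or more copies and general MSO definable transductions.
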